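\documentclass[11pt,reqno]{amsart}
\usepackage{amssymb,mathrsfs,hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{assump}[thm]{Assumption}
\newtheorem{defn}[thm]{Definition}
\newtheorem{exmp}[thm]{Example}
\newtheorem{step}{Step}
\numberwithin{equation}{section}

\newcommand\RR{\mathbb{R}}
\newcommand\CC{\mathbb{C}}
\newcommand\TT{\mathbb{T}}
\newcommand\sE{\mathscr{E}}
\newcommand\sI{\mathscr{I}}
\newcommand\sN{\mathscr{N}}
\newcommand\sV{\mathscr{V}}
\newcommand\fg{\mathfrak{g}}
\newcommand\eps{\varepsilon}
\newcommand\dist{\operatorname{dist}}
\newcommand\tr{\operatorname{tr}}
\newcommand\Div{\operatorname{div}}
\renewcommand\Re{\operatorname{Re}}
\renewcommand\Im{\operatorname{Im}}

\begin{document}

\title[H\"ormander's theorem up to the boundary]{H\"ormander's theorem up to the boundary for degenerate-parabolic partial differential equations on singular domains}
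\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Many diffusions in finance and population genetics live on orthants, simplices or matrix cones, and have a smooth covariance matrix which ceases to be non-negative across the boundary. We prove that H\"ormander's hypoellipticity theorem holds up to such a boundary. If the operator is of finite type and its diffusion does not reach the boundary, then every bounded solution is $C^\infty$ up to the boundary, even at corners, edges and polynomial cusps. On domains with corners we allow the diffusion to reach the boundary, and require only a strictly inward drift. No ellipticity is assumed. We deduce that the martingale problem is well-posed and that its semigroup maps bounded measurable functions to functions which are smooth on the closed state space. For analytic data and an unattainable boundary, finite type is also necessary for smoothing at a polynomial rate.
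\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}
\label{sec:Intro}
We study the regularity, up to the boundary of an open set $\Omega\subset\RR^d$, of solutions to
\begin{equation}
\label{eq:Problem}
Lu+cu=f\quad\hbox{on }\Omega,\qquad\hbox{where}\quad L=\sum_{i,j=1}^d a^{ij}\partial_i\partial_j+\sum_{i=1}^d b^i\partial_i .
\end{equation}
The coefficients and $f$ are smooth on $\RR^d$. The matrix $a=(a^{ij})$ is non-negative on $\Omega$, but \emph{not necessarily on any larger open set}, and no boundary values are prescribed. Parabolic equations are included by taking time as one of the coordinates.

Feehan and Pop \cite{FP} developed a Schauder theory for the parabolic equation on a half-space when $a$ is $x_d$ times a uniformly elliptic matrix, and applied it to the martingale problem in \cite{FP2}. Their theory uses both the flat boundary and the ellipticity. The first is lost when the variance of the Heston model is replaced by a covariance matrix, and the second when a time average is added as a state variable. Inside $\Omega$ these losses are harmless, by the theorems of H\"ormander \cite{Hormander} and Ole\u{\i}nik and Radkevi\v{c} \cite{OR}. The purpose of this article is to prove a corresponding theorem at the boundary.

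\subsection{Summary of main results}
\label{subsec:Summary}
Throughout, $\Omega$ has \emph{at worst polynomial cusps} (Definition \ref{defn:Cusps}). This covers Lipschitz domains, convex domains and all open subanalytic sets. Write $L=\Div(a\nabla\,\cdot)+X_0$, and set
\begin{equation}
\label{eq:Fields}
X_0:=\sum_{i}\Big(b^i-\sum_j\partial_ja^{ij}\Big)\partial_i,\qquad X_j:=\sum_i a^{ij}\partial_i,\quad 1\le j\le d.
\end{equation}
Let $\fg$ be the module, over germs of smooth functions at a given point, generated by $X_0,\dots,X_d$ and their iterated brackets.

The role of H\"ormander's condition is played by the condition of \emph{finite type}, stated precisely in Definition \ref{defn:FiniteType}. It asks for a smooth function $g$, vanishing on $\partial\Omega$, such that (i) the fields $g\partial_i$ belong to $\fg$, and (ii) a non-vanishing function can be obtained from $g$ by finitely many applications of $L$, ideal operations and extractions of roots. Thus the brackets may degenerate at the boundary, provided the diffusion is pushed off the set where they do. We call $\partial\Omega$ \emph{unattainable} if the diffusion generated by $L$, started in $\Omega$, does not reach it.

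\begin{thm}[Hypoellipticity up to an unattainable boundary]
\label{thm:Unattainable}
Let $L$ be of finite type at $x_0\in\partial\Omega$, and let $\partial\Omega$ be unattainable in a ball $B$ centered at $x_0$. Then every bounded solution $u\in C^2(\Omega\cap B)$ to \eqref{eq:Problem} coincides, near $x_0$, with the restriction of a function in $C^\infty(\RR^d)$.
\end{thm}

In particular, corners, edges and cusps create no singularities. In the Heston model, unattainability is the Feller condition, which is not required in \cite{FP}. We do not require it either when the boundary consists of faces meeting transversally.

\begin{thm}[Hypoellipticity up to corners without the Feller condition]
\label{thm:Corners}
Suppose that
\begin{equation}
\label{eq:Orthant}
\Omega=(0,\infty)^k\times\RR^{d-k},\qquad a^{ii}=0\ \hbox{ and }\ b^i>0\ \hbox{ on }\bar\Omega\cap\{x_i=0\},\quad 1\le i\le k.
\end{equation}
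Suppose also that, at $x_0\in\partial\Omega$, we have $(x_1\cdots x_k)^n\partial_j\in\fg$ for some $n\geq 1$ and all $j$. Then $L$ is of finite type at $x_0$. Moreover, if $B$ is a ball centered at $x_0$, every Lipschitz solution $u\in C^2(\Omega\cap B)$ to \eqref{eq:Problem} coincides, near $x_0$, with the restriction of a function in $C^\infty(\RR^d)$.
\end{thm}

Both results come from one quantitative statement, Theorem \ref{thm:General}. We next turn to the diffusion itself, and allow unbounded coefficients which obey
\begin{equation}
\label{eq:Growth}
\tr a(x)+x\cdot b(x)\le K(1+|x|^2),\quad\forall\, x\in\bar\Omega.
\end{equation}

\begin{thm}[Well-posedness of the martingale problem and smoothing]
\label{thm:Martingale}
Assume \eqref{eq:Growth}, and assume either that $\partial\Omega$ is unattainable or that \eqref{eq:Orthant} holds. Let $L-\partial_t$ be of finite type at every point of $\RR\times\bar\Omega$. Then, for each $x\in\bar\Omega$, the martingale problem for $L$ has exactly one $\bar\Omega$-valued solution $Y$ started at $x$, up to equality in law. For every bounded Borel function $\varphi$, the function $P_t\varphi(x):=\mathbb E_x\varphi(Y_t)$ belongs to $C^\infty((0,\infty)\times\bar\Omega)$. For each compact $\Sigma\subset\bar\Omega$ and each multi-index $\alpha$, there are constants $C$ and $N$ such that
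\begin{equation}
\label{eq:Smoothing}
\sup_\Sigma|\partial^\alpha_x P_t\varphi|\le Ct^{-N}\sup|\varphi|,\quad 0<t\le1.
\end{equation}
\end{thm}

For analytic data, the hypothesis of finite type cannot be weakened.

\begin{thm}[Necessity of the finite type condition]
\label{thm:Necessity}
Assume \eqref{eq:Growth}, that $\partial\Omega$ is unattainable, that $a$ and $b$ are real analytic, and that $\Omega$ is semianalytic. Let $x_0\in\bar\Omega$. Then $L-\partial_t$ is of finite type at $(0,x_0)$ if and only if there is a constant $N$ such that
\begin{equation}
\label{eq:Lipschitz}
|P_t\varphi(x)-P_t\varphi(x')|\le t^{-N}|x-x'|\sup|\varphi|
\end{equation}
for all small $t>0$, all $x,x'\in\Omega$ near $x_0$, and all bounded Borel functions $\varphi$.
\end{thm}

The main difficulty is that the usual ways of differentiating the equation are unavailable. At a singular boundary point there may be no tangential directions, while a mollifier or a pseudodifferential operator sees the region where $a$ is negative. We measure frequency instead by comparing the $L^2$ norm on $\Omega$ with a norm on analytic functions, and we interpolate \emph{numerical ranges} between the two norms. The numerical range of the second-order part of $L$ lies in a parabola, and that of the first-order part lies in a half-plane. These shapes survive interpolation well enough to give smooth approximate solutions for a short time (Proposition \ref{prop:Approximate}). The finite type condition shows that, within this time, the diffusion reaches a region where interior estimates apply.

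\begin{exmp}[Heston operator with time averages]
\label{exmp:Heston}
On $\{y>0\}\subset\RR^4$, let
\[
L=\frac y2\left(\partial_x^2+2\varrho\sigma\partial_x\partial_y+\sigma^2\partial_y^2\right)+\left(r-\frac y2\right)\partial_x+\kappa(\theta-y)\partial_y+x\partial_{z_1}+y\partial_{z_2},
\]
with $\kappa,\theta,\sigma>0$ and $|\varrho|<1$. The variables $z_1$ and $z_2$ are the integrated log-price and the integrated variance. For $L-\partial_t$, the module obtained from $\fg$ by allowing division by $y$ is a Lie algebra. It contains $\partial_x$, $\partial_y$ and $X_0-\partial_t$, and hence $\partial_{z_1}$, $\partial_{z_2}$ and $\partial_t$. So Theorems \ref{thm:Corners} and \ref{thm:Martingale} apply for all values of the parameters.
\end{exmp}

\begin{exmp}[Wishart operators with variable coefficients]
\label{exmp:Wishart}
Let $\Omega$ be the cone of positive-definite $n\times n$ matrices, and let $L$ be the generator of
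\[
dY=\sqrt Y\,dW\sqrt{\alpha(Y)}+\sqrt{\alpha(Y)}\,dW^{T}\sqrt Y+\beta(Y)\,dt,
\]
where $\alpha>0$ and $\beta\ge(n+1)\alpha$ are smooth symmetric matrix functions. The boundary is unattainable because $L\log\det Y=\tr((\beta-(n+1)\alpha)Y^{-1})\ge0$; see \cite{MPS}. Take $g=\det a$, which locally dominates a power of $\det Y$. If $e_j$ is the sum of the principal $j\times j$ minors, then
\[
Le_j=\sum_{|I|=j}\tr\left((\beta-(j-1)\alpha)_{II}\operatorname{adj}Y_{II}\right)\ge C^{-1}e_{j-1}
\]
locally on $\bar\Omega$. Descending from $e_n=\det Y$ to $e_0=1$ shows that $L$ and $L-\partial_t$ are of finite type. So Theorem \ref{thm:Unattainable} applies at matrices of every rank.
\end{exmp}

\begin{exmp}[A cusp]
Let $\Omega=\{x_1>0,\ |x_2|<x_1^2\}$, $g=x_1^4-x_2^2$ and $L=g\Delta+\partial_1$. Near the origin $L\log g\ge-2$, so the boundary is unattainable there. Since $Lg=4x_1^3+g\Delta g$ and $Lx_1=1$, the operator is of finite type. Bounded solutions are therefore smooth at the tip.
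\end{exmp}

\begin{exmp}[Role of the hypotheses]
On $\{x>0\}$, the function $e^{-t/4}\sqrt x$ solves $u_t=x^2u_{xx}$. Here the boundary is unattainable but finite type fails. The function $\sqrt x$ solves $xu''+\frac12u'=0$, so ``Lipschitz'' cannot be replaced by ``bounded'' in Theorem \ref{thm:Corners}.
\end{exmp}

\subsection{Connections with previous research on degenerate operators}
Kohn and Nirenberg \cite{KN} and Ole\u{\i}nik and Radkevi\v{c} \cite{OR} obtained regular solutions to degenerate equations from globally regular data, under conditions on the boundary and on the size of the zeroth-order coefficient. Ethier \cite{Ethier} proved that Wright--Fisher semigroups preserve smoothness. These results propagate regularity, whereas ours create it.

The closest results on gain of regularity at a degenerate boundary are those of Baouendi and Goulaouic \cite{BG69}, Daskalopoulos and Hamilton \cite{DH}, Koch \cite{Koch}, and Feehan and Pop \cite{FP} for smooth boundaries, and those of Epstein and Mazzeo \cite{EM} for manifolds with corners. All of them concern operators which are elliptic in the spatial variables in the interior and degenerate in a prescribed way. In return they give sharp estimates, and \cite{EM} allows the inward drift to vanish. For affine and polynomial processes one can use explicit transforms and moments \cite{FL, FMS}. Subelliptic boundary value problems, for which see \cite{Street}, are a different matter: there a boundary condition is imposed, and smoothness can fail at characteristic points \cite{Jerison}. We know of no earlier theorem which gives smoothness up to a boundary across which $a$ changes sign under a bracket condition alone, or for a general class of domains with singularities worse than corners.

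Several ingredients are borrowed. The link between degenerate operators and polynomial approximation goes back to Baouendi and Goulaouic \cite{BG71}. The class of domains, the Markov inequality of Lemma \ref{lem:Markov}, and the extension argument which ends the proof of Theorem \ref{thm:General} are due to Paw{\l}ucki and Ple\'sniak \cite{PP86, PP88}. Doubly orthogonal bases and the Hilbert scales which they generate are classical tools in complex analysis. The definition of finite type is modeled on Kohn's multiplier ideals \cite{Kohn79}, and Lemma \ref{lem:Barrier} is a barrier version of Norris's lemma \cite{Norris}. Appendix \ref{app:Interior} follows the proofs of the interior theorem in \cite{Kohn73, OR}.

\subsection{Extensions and open questions}
We do not treat every attainable boundary. Theorem \ref{thm:General} requires an admissible weight (Definition \ref{defn:Weight}), and we construct one only in the two cases above. It remains open whether finite type suffices whenever the diffusion stays in $\bar\Omega$. This question includes Example \ref{exmp:Wishart} under the weaker condition $\beta>(n-1)\alpha$. The exponents in \eqref{eq:Smoothing} are not sharp, and we do not prove Schauder estimates for H\"older coefficients.

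\subsection{Outline of the article}
Section \ref{sec:Definitions} contains the conditions on the domain and the coefficients. All four theorems are proved in Section \ref{sec:Proofs}. Appendix \ref{app:Weights} constructs admissible weights, and Appendix \ref{app:Interior} proves an interior estimate with explicit dependence on $g$.

\subsection{Notation and conventions}
Assumption \ref{assump:Standing} is always in force. We write $\Gamma(\varphi,\psi):=\sum a^{ij}\partial_i\varphi\,\partial_j\psi$ and $\Gamma(\varphi):=\Gamma(\varphi,\bar\varphi)$. The constants $C$ and $N$ may change from line to line. A quantity is $O(\eps^\infty)$ if, for every $M$, it is bounded by $C_M\eps^M$. A function is smooth on a closed set if it is locally the restriction of a smooth function.

\section{Domains, weights and coefficients of the differential operators}
\label{sec:Definitions}

\subsection{Domains with polynomial cusps}

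\begin{defn}[Polynomial cusps]
\label{defn:Cusps}
A bounded open set $G$ is \emph{uniformly polynomially cuspidal} if there are $m\in\mathbb N$ and $c_0>0$ with the following property. For every $x\in\bar G$ there is a polynomial curve $\gamma$ of degree at most $m$, with $\gamma(0)=x$, such that
\[
\dist(\gamma(s),\RR^d\setminus G)\ge c_0s^m,\quad 0\le s\le1.
\]
An open set $\Omega$ has \emph{at worst polynomial cusps} if it coincides with such a set near each point of $\bar\Omega$.
\end{defn}

For Lipschitz domains one can use line segments. Every bounded open subanalytic set is uniformly polynomially cuspidal \cite{PP86}. If $\Omega$ has at worst polynomial cusps, then so does $\RR\times\Omega$.

\subsection{Coefficients of the differential operators}

\begin{assump}[Properties of the domain and the coefficients]
\label{assump:Standing}
The open set $\Omega$ has at worst polynomial cusps. The functions $a^{ij}=a^{ji}$, $b^i$, $c$ and $f$ are real and belong to $C^\infty(\RR^d)$, and $a\ge0$ on $\Omega$.
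\end{assump}

\begin{defn}[Finite type]
\label{defn:FiniteType}
Let $g$ be a germ of a real smooth function at $x_0\in\bar\Omega$. Let $\sI(g)$ be the smallest ideal of such germs which contains $g$ and has the following properties:
\begin{enumerate}
\item if $h\in\sI(g)$, then $Lh\in\sI(g)$;
\item if $h'\in\sI(g)$ and $|h|^n\le|h'|$ on $\bar\Omega$ near $x_0$, for some $n\geq 1$, then $h\in\sI(g)$.
\end{enumerate}
The operator $L$ is of \emph{finite type} at $x_0$ if there is a germ $g$ such that
\begin{equation}
\label{eq:FiniteType}
g=0\hbox{ on }\partial\Omega,\qquad g\partial_1,\dots,g\partial_d\in\fg,\qquad 1\in\sI(g).
\end{equation}
\end{defn}

The relation $1\in\sI(g)$ is obtained in finitely many steps, so \eqref{eq:FiniteType} persists at nearby points of $\bar\Omega$. In particular, $\{g\ne0\}$ is dense in $\Omega$ near $x_0$.

An \emph{$L$-diffusion} is a continuous $\bar\Omega$-valued process $Y$ such that $\varphi(Y_t)-\int_0^tL\varphi(Y_s)\,ds$ is a martingale for all $\varphi\in C_0^\infty(\RR^d)$. We use the same term when the process and the integral are stopped on leaving a ball. Because $a^{1/2}$ is locally Lipschitz in $\Omega$ \cite[Section 5.2]{SV}, a diffusion started in $\Omega$ exists and is unique until it leaves $\Omega$. We say that $\partial\Omega$ is \emph{unattainable in a ball $B$} if, from every starting point in $\Omega\cap B$, the probability of leaving $\Omega\cap B$ through $\partial\Omega\cap B$ is zero.

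\begin{defn}[Admissible weight]
\label{defn:Weight}
Let $B$ be a ball centered at $x_0$. An \emph{admissible weight} at $x_0$ is a finite measure $\mu=w\,dx$ on $\Omega\cap B$, with $w\ge C^{-1}\min\{1,\dist(\cdot,\partial\Omega)\}^N$, which has the following property. There are a smooth vector field $X$ on $\RR^d$ and a function $\ell\in\bigcap_{q<\infty}L^q(\mu)$ such that, for all real $\varphi,\psi\in C_0^\infty(B)$,
\begin{gather}
\label{eq:W1}
\left|\int\big(\psi\,(L-X)\varphi+\Gamma(\varphi,\psi)\big)\,d\mu\right|\le\int\ell\,\Gamma(\varphi)^{1/2}|\psi|\,d\mu,\\
\label{eq:W2}
\int X\varphi\,d\mu\le\int\ell\varphi\,d\mu\quad\hbox{if }\varphi\ge0.
\end{gather}
\end{defn}

Thus $L$ is the sum of a nearly symmetric operator and a smooth inward drift. The next lemma is proved in Appendix \ref{app:Weights}.

\begin{lem}[Existence of admissible weights]
\label{lem:Weights}
There is an admissible weight at $x_0\in\bar\Omega$ if $\partial\Omega$ is unattainable in a ball centered at $x_0$, and also if \eqref{eq:Orthant} holds.
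\end{lem}

\section{Regularity up to the boundary and the martingale problem}
\label{sec:Proofs}
In Sections \ref{subsec:Markov}--\ref{subsec:Boundary}, we fix $x_0\in\bar\Omega$ and an admissible weight on a small ball $B=B_{2r_0}(x_0)$, with $r_0\le1/2$. We may alter $\Omega$ away from $\bar B$ and rescale. So we assume that $\Omega$ is uniformly polynomially cuspidal and that $\bar\Omega\cup\bar B\subset(-1,1)^d$; the inequality $a\ge0$ will be used only on $\bar\Omega\cap B$. We extend $w$ by $1$ to $\Omega\setminus B$, and write $\|\cdot\|_0$ and $\langle\cdot,\cdot\rangle$ for the norm and inner product of the complex space $L^2(\mu)$.

\subsection{Polynomial inequalities on domains with cusps}
\label{subsec:Markov}

\begin{lem}[Markov and interpolation inequalities]
\label{lem:Markov}
There are constants $C$ and $N$ such that the following hold.
\begin{itemize}
\item[(a)] If $q$ is a polynomial of degree at most $n$, where $n\geq2$, and $\dist(x,\Omega)\le n^{-N}$, then $|\partial^\alpha q(x)|\le n^{N(1+|\alpha|)}\|q\|_0$ for all $\alpha$.
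\item[(b)] If $v$ is smooth, $x\in\bar\Omega$, $0<s\le1$ and $U=\Omega\cap B_{Cs}(x)$, then
\[
|v(x)|\le Cs\sup_U|\nabla v|+Cs^{-N}\|v\|_0,\qquad|\nabla v(x)|\le Cs\sup_U|\nabla^2v|+Cs^{-N}\sup_U|v|.
\]
\end{itemize}
\end{lem}

\begin{proof}
Let $s_0=(2mn)^{-2}$. The classical Markov inequality, applied to $q\circ\gamma$, gives $\sup_{[0,1]}|q\circ\gamma|\le2\sup_{[s_0,1]}|q\circ\gamma|$. Each point $\gamma(s)$ with $s\ge s_0$ is the center of a cube in $\Omega$ of side $n^{-N}$ on which $w\ge n^{-N}$. On this cube, the classical inequality gives $\sup|\nabla q|\le n^N\sup|q|$, and hence $\sup|q|\le n^N\|q\|_{L^2}$. Applying these facts to $q$ and to $\partial_iq$, we obtain
\[
\sup_\Omega|q|\le n^N\|q\|_0\quad\hbox{and}\quad\sup_\Omega|\nabla q|\le n^N\sup_\Omega|q|.
\]
Iteration and Taylor's formula yield (a).

The curves $\gamma$ are uniformly bounded and have bounded degree, so they are uniformly Lipschitz. Hence every point of the ball of radius $c_0s^m/2$ about $\gamma(s)$ is joined to $x$ by a path in $\bar\Omega$ of length at most $Cs$. Averaging over this ball gives the first inequality in (b). Taking difference quotients in it gives the second.
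\end{proof}

\subsection{A scale of analytic norms}
Let $0<\rho\le1/2$ and $\lambda\ge1/\rho$. Constants in this subsection are independent of $\rho$ and $\lambda$. We regard $(-1,1)^d$ as a subset of $\TT^d=(\RR/2\pi\mathbb Z)^d$, and let $A$ be the Hilbert space of functions on $\TT^d$ with norm
\[
\|v\|_1^2:=C_0\sum_{n\in\mathbb Z^d}(1+|n|)^{2d}e^{2\rho|n|}|\hat v_n|^2.
\]
We have $\sum|\hat v_n|\le C\|v\|_1$, and we fix $C_0$ so that $\|v\|_0\le\|v\|_1$. Multiplication by a function $\phi$ has norm on $A$ at most
\[
|\phi|_A:=\sum_n(1+|n|)^de^{\rho|n|}|\hat\phi_n|.
\]

Restriction from $A$ to $L^2(\mu)$ is compact and has dense range. It is injective because the elements of $A$ are analytic. Hence $L^2(\mu)$ has an orthonormal basis $\{e_j\}$ which is also an orthogonal basis of $A$, with $\|e_j\|_1=e^{\nu_j}$ and $0\le\nu_j\to\infty$. Define
\[
\sN e_j:=\nu_je_j,\qquad\|v\|_\theta:=\|e^{\theta\sN}v\|_0\quad(0\le\theta\le1),\qquad\sV:=\operatorname{span}\{e_j:\nu_j\le\lambda\}.
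\]
Let $\langle\cdot,\cdot\rangle_\theta$ be the inner product of $\|\cdot\|_\theta$. The projection $\Pi$ onto the finite-dimensional space $\sV$ is orthogonal for each of these inner products, and
\begin{equation}
\label{eq:Projection}
\|\Pi v\|_1\le e^{(1-\theta)\lambda}\|v\|_\theta,\qquad\|(1-\Pi)v\|_0\le e^{-\theta\lambda}\|v\|_\theta.
\end{equation}
By the three lines theorem, the norm of a vector or of an operator is a log-convex function of $\theta$.

\begin{lem}[Derivatives in the analytic scale]
\label{lem:Scale}
\leavevmode
\begin{itemize}
\item[(a)] If $D=\sum_{|\alpha|\le j}\phi_\alpha\partial^\alpha$, where $j\le2$ and $|\phi_\alpha|_A\le C$, then
\[
\|\Pi Dv\|_1+e^\lambda\|(1-\Pi)Dv\|_0\le C(\lambda/\rho)^j\|v\|_1,\quad\forall\, v\in A.
\]
\item[(b)] If $v\in\sV$ and $\dist(x,\Omega)\le\lambda^{-N}$, then $|\partial^\alpha v(x)|\le C_\alpha\lambda^{N(1+|\alpha|)}\|v\|_0$ for all $\alpha$.
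\end{itemize}
\end{lem}

\begin{proof}
Write $v=v^\flat+v^\sharp$, where $v^\flat$ contains the frequencies $|n|\le2\lambda/\rho$. Then
\begin{equation}
\label{eq:Split}
\|\partial^\alpha v^\flat\|_1\le(2\lambda/\rho)^{|\alpha|}\|v\|_1,\qquad\sup_{\TT^d}|\partial^\alpha v^\sharp|\le C_\alpha\rho^{-|\alpha|}e^{-\lambda}\|v\|_1.
\end{equation}
Part (a) follows from \eqref{eq:Projection}, used with $\theta=1$ for $Dv^\flat$ and with $\theta=0$ for $Dv^\sharp$.

If $v\in\sV$, then $\|v\|_1\le e^\lambda\|v\|_0$, so \eqref{eq:Split} gives the required bound for $v^\sharp$. The entire function $v^\flat$ obeys $|v^\flat(z)|\le Ce^{\lambda+2\lambda|z|/\rho}\|v\|_0$. By Cauchy's estimates, its Taylor polynomial $q$ of a suitable degree $n\leq C\lambda/\rho$ satisfies $|v^\flat-q|\le C\|v\|_0$ on the complex ball $\{|z|\le2\sqrt d\}$. Therefore $\|q\|_0\le C\|v\|_0$. Part (b) follows from Lemma \ref{lem:Markov}(a) for $q$ and Cauchy's estimates for $v^\flat-q$.
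\end{proof}

For a linear operator $T$ on $\sV$, let $\mathcal W_\theta(T):=\{\langle Tv,v\rangle_\theta:v\in\sV,\ \|v\|_\theta=1\}$ be its numerical range.

\begin{lem}[Interpolation of numerical ranges]
\label{lem:Range}
Let $h$ be continuous and subharmonic on $\CC$, let $0<\theta\le\vartheta\le1$, and let $\Lambda_0,\Lambda_1\geq0$. If $h\le\Lambda_0$ on $\mathcal W_0(T)$ and $h\le\Lambda_1$ on $\mathcal W_\vartheta(T)$, then $h\le\Lambda_0+(\theta/\vartheta)\Lambda_1$ on $\mathcal W_\theta(T)$.
\end{lem}

\begin{proof}
For $v\in\sV$ with $\|v\|_0=1$, the function $\Phi(z)=\langle e^{z\sN}Te^{-z\sN}v,v\rangle$ is entire and bounded on the strip $0\le\Re z\le\vartheta$. Since $e^{iy\sN}$ is unitary for real $y$, we have $\Phi(z)\in\mathcal W_{\Re z}(T)$. Every point of $\mathcal W_\theta(T)$ equals $\Phi(\theta)$ for some such $v$. Now apply the maximum principle on the strip to the bounded subharmonic function $h\circ\Phi-\Lambda_0-\Lambda_1\Re z/\vartheta$.
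\end{proof}

\subsection{Smooth approximate solutions for short times}
Fix $\zeta\in C_0^\infty(B)$ with $0\le\zeta\le1$ and $\zeta=1$ on $B_{r_0}(x_0)$. We call a family of real functions $F=F_\eps\in C_0^\infty(B)$, $0<\eps\le1/16$, \emph{moderate} if there is an $N_0$ such that $\sup|\partial^\alpha F|\le C_\alpha\eps^{-N_0(1+|\alpha|)}$ for all $\alpha$. The next proposition is the main step of the article. It makes no use of brackets.

\begin{prop}[Approximate solutions]
\label{prop:Approximate}
Let $F$ and $V$ be moderate, with $V\ge-C$. Then there are real smooth functions $p=p_\eps$ on $[0,\eps]\times\RR^d$ and a constant $N$ such that
\begin{gather}
\label{eq:Residual}
p(0,\cdot)=F+O(\eps^\infty),\qquad\partial_tp=(\zeta^2L-V)p+O(\eps^\infty)\quad\hbox{uniformly on }[0,\eps]\times\bar\Omega,\\
\label{eq:Moderate}
|\partial_x^\alpha p(t,x)|\le C_\alpha\eps^{-N(1+|\alpha|)}\quad\hbox{whenever }\dist(x,\Omega)\le\eps^N.
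\end{gather}
The constants depend on $F$ and $V$ only through the constants in the hypotheses.
\end{prop}

\begin{proof}
Let $N_0$ serve for both $F$ and $V$, and choose
\begin{equation}
\label{eq:Parameters}
R=\eps^{-N_0-1},\qquad\rho=\eps^{1/4},\qquad\theta=R^{-2},\qquad\lambda=\eps^{-1/4}R^2.
\end{equation}
Thus $\lambda$ is a fixed power of $1/\eps$, while $\theta\lambda=\eps^{-1/4}$ and $\theta\lambda/\rho=\eps^{-1/2}$.

\setcounter{step}{0}
\begin{step}[Truncation of the coefficients]
Put $S=\zeta^2(L-X)$ and $Z=\zeta^2X$. Let $S'$ and $Z'$ be obtained by truncating the Fourier series of their coefficients at $|n|\le1/\rho$. The new coefficients have $|\cdot|_A\le C$ and differ uniformly from the old ones by $O(\eps^\infty)$. Let $V'$ and $F'$ be the truncations of $V$ and $F$ at $|n|\le R$. These also differ uniformly from $V$ and $F$ by $O(\eps^\infty)$. By Lemma \ref{lem:Scale}(b),
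\begin{equation}
\label{eq:Truncation}
\|(S-S')v\|_0+\|(Z-Z')v\|_0+\|(V-V')v\|_0=O(\eps^\infty)\|v\|_0,\quad\forall\, v\in\sV.
\end{equation}
We have $\sup|V'|+\|F'\|_0\le CR$ and $|V'|_A+\|F'\|_1\le Ce^{2R}$. Log-convexity then gives
\begin{equation}
\label{eq:Potential}
\|V'v\|_\vartheta\le CR\|v\|_\vartheta\quad\hbox{and}\quad\|F'\|_\vartheta\le CR,\qquad0\le\vartheta\le1/R.
\end{equation}
\end{step}

\begin{step}[Numerical ranges in $L^2(\mu)$]
Let $v\in\sV$ with $\|v\|_0=1$, and put $E=\int\zeta^2\Gamma(v)\,d\mu\ge0$. Extend $\ell$ by zero outside $B$. H\"older's inequality and Lemma \ref{lem:Scale}(b) give
\[
\|\ell v\|_0\le\|\ell\|_{L^q(\mu)}\sup_\Omega|v|^{2/q}\le C\eps^{-1/2}
\]
once $q$ is fixed large enough. Apply \eqref{eq:W1} to the real and imaginary parts of $v$ and $\zeta^2v$, and apply \eqref{eq:W2} to $\zeta^2|v|^2$. The terms in which $\zeta$ is differentiated only add a constant to $\ell$. With \eqref{eq:Truncation}, we obtain
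\begin{equation}
\label{eq:RangeZero}
\langle S'v,v\rangle=-E+\beta,\quad|\beta|\le C\big(\eps^{-1/2}E^{1/2}+1\big),\qquad\Re\langle Z'v,v\rangle\le C\eps^{-1/2}.
\end{equation}
Consider the subharmonic function
\[
h(z):=|\Re\sqrt z|=\big((|z|+\Re z)/2\big)^{1/2},
\]
whose level sets are parabolas, and let $z=-E+\beta$. If $E\le2|\beta|$, then \eqref{eq:RangeZero} gives $|z|\le C/\eps$. If $E>2|\beta|$, then $\Re z\le-E/2$, and so
\[
|z|+\Re z=\frac{(\Im z)^2}{|z|-\Re z}\le\frac{|\beta|^2}E\le\frac C\eps.
\]
The last inequality follows from \eqref{eq:RangeZero} when $E\ge1$, and from $|\beta|<E/2$ when $E<1$. Hence $h\le C\eps^{-1/2}$ on $\mathcal W_0(\Pi S')$.
\end{step}

\begin{step}[Numerical ranges in the norm $\|\cdot\|_\theta$]
By Lemma \ref{lem:Scale}(a), we have $|z|\le C(\lambda/\rho)^2$ on $\mathcal W_1(\Pi S')$, and so $h\le C\lambda/\rho$ there. Lemma \ref{lem:Range} and \eqref{eq:Parameters} give $h\le C\eps^{-1/2}$ on $\mathcal W_\theta(\Pi S')$. Since $\Re z\le h(z)^2$, it follows that $\Re z\le C/\eps$ on this set.

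For the other two terms we use Lemma \ref{lem:Range} with the function $\Re z$. Taking $\vartheta=1$, we find $\Re z\le C\eps^{-1/2}+C\theta\lambda/\rho$ on $\mathcal W_\theta(\Pi Z')$. Taking $\vartheta=1/R$ and using \eqref{eq:Potential}, we find $\Re z\le C+C\theta R^2$ on $\mathcal W_\theta(-\Pi V')$. Therefore $T:=\Pi(S'+Z'-V')$ satisfies
\begin{equation}
\label{eq:Dissipative}
\Re\langle Tv,v\rangle_\theta\le C\eps^{-1}\|v\|_\theta^2,\quad\forall\, v\in\sV.
\end{equation}
\end{step}

\begin{step}[The Galerkin solution]
Define $p(t):=e^{tT}\Pi F'\in\sV$. By \eqref{eq:Potential} and \eqref{eq:Dissipative}, we have $\|p(t)\|_\theta\le CR$ for $0\le t\le\eps$. So Lemma \ref{lem:Scale}(b) gives \eqref{eq:Moderate}, and then a bound of the same kind for $\partial_tp=Tp\in\sV$. By Lemma \ref{lem:Scale}(a) and \eqref{eq:Projection},
\[
\|(1-\Pi)(S'+Z')p\|_0\le C(\lambda/\rho)^2e^{-\lambda}\|p\|_1\le C(\lambda/\rho)^2e^{-\theta\lambda}\|p\|_\theta=O(\eps^\infty).
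\]
By \eqref{eq:Projection} and \eqref{eq:Potential}, the norms $\|(1-\Pi)V'p\|_0$ and $\|(1-\Pi)F'\|_0$ are at most $CR^2e^{-\theta\lambda}$. Together with \eqref{eq:Truncation}, this shows that both errors in \eqref{eq:Residual} are $O(\eps^\infty)$ in $L^2(\mu)$, uniformly in $t$. Their gradients are at most $C\eps^{-N}$ on $\bar\Omega$. So Lemma \ref{lem:Markov}(b), with $s$ a large power of $\eps$, shows that they are uniformly $O(\eps^\infty)$. Finally, we replace $p$ by its real part.\qedhere
\end{step}
\end{proof}

\subsection{Barriers for operators of finite type}

\begin{lem}[Barrier]
\label{lem:Barrier}
Suppose that $1\in\sI(g)$ at $x_0$. Then there are a neighborhood $U$ of $x_0$ and a constant $N$ such that, for every $\eta\in(0,1/2]$, there is a smooth function $\varphi$ with
\[
|\varphi|\le\eta\quad\hbox{and}\quad1\le L\varphi+\eta+\eta^{-N}g^2\quad\hbox{on }\bar\Omega\cap U.
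\]
\end{lem}

\begin{proof}
Call a germ $G$ \emph{controlled} if the conclusion holds with $G$ in place of $1$. Suppose that $G_1$ and $G_2$ are controlled, and that for every $\eta$ there is a smooth $\varphi$ with
\begin{equation}
\label{eq:Transfer}
|\varphi|\le C\eta\quad\hbox{and}\quad G\le L\varphi+C\eta+C\eta^{-n}(G_1+G_2)
\end{equation}
on a fixed neighborhood of $x_0$ in $\bar\Omega$. Then $G$ is controlled. To see this, use the inequalities for $G_1$ and $G_2$ with $\eta^{n+1}$ in place of $\eta$, and then divide $\eta$ by a large constant.

By this observation, the germs $h$ for which $h^2$ is controlled form an ideal, and this ideal contains $g$. It has property (2) of Definition \ref{defn:FiniteType}, since $|h|^n\le|h'|$ implies $h^2\le\eta^2+\eta^{-2n}h'^2$. It remains to check property (1).

Let $h^2$ be controlled. Choose $\chi\in C_0^\infty(\RR)$ with $\chi(s)=s$ for $|s|\le1$, and put $h_\eta=\eta\chi(h/\eta)$. Then $|h_\eta|\le C\eta$, $|\nabla h_\eta|\le C$ and $|Lh_\eta|\le C/\eta$. On $\{|h|\le\eta\}$, the functions $h_\eta$ and $h$ agree to second order.

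The function $L(h_\eta^2/2)=h_\eta Lh_\eta+\Gamma(h_\eta)$ is at least $\Gamma(h)-C\eta$ where $|h|\le\eta$, and at least $-C$ elsewhere. Hence
\[
\Gamma(h)\le L(h_\eta^2/2)+C\eta+C\eta^{-2}h^2,
\]
and so $\Gamma(h)$ is controlled. Next,
\[
L(h_\eta Lh)=Lh_\eta\,Lh+h_\eta L^2h+2\Gamma(h_\eta,Lh).
\]
This is at least $(Lh)^2-C\eta-C\Gamma(h)^{1/2}$ where $|h|\le\eta$, and at least $-C/\eta$ elsewhere. Hence
\[
(Lh)^2\le L(h_\eta Lh)+C\eta+C\eta^{-3}\big(h^2+\Gamma(h)\big),
\]
and so $(Lh)^2$ is controlled. The ideal therefore contains $\sI(g)$, and in particular it contains $1$.
\end{proof}

\subsection{Local estimates up to the boundary}
\label{subsec:Boundary}
Suppose now that $L$ is of finite type at $x_0$. We take $B$ so small that the first two relations in \eqref{eq:FiniteType} and the conclusion of Lemma \ref{lem:Barrier} hold near $\bar B$. The following interior estimate is proved in Appendix \ref{app:Interior}.

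\begin{prop}[Interior estimate]
\label{prop:Interior}
There are constants $c_1>0$ and $N$ with the following property. Let $y\in\Omega$ and $0<s\le c_1|g(y)|$, with $B_s(y)\subset B$. Then $B_s(y)\subset\Omega\cap\{g\neq0\}$, and every $C^2$ solution $u$ to \eqref{eq:Problem} on $B_s(y)$ with $|u|\le1$ is smooth and satisfies
\[
|\partial^\alpha u(y)|\le C_\alpha s^{-N(1+|\alpha|)},\quad\forall\,\alpha.
\]
\end{prop}

\begin{defn}[Natural solution]
\label{defn:Natural}
Let $B'\subset B$ be a ball. A bounded Borel function $u$ on $\bar\Omega\cap B'$ is a \emph{natural solution} in $B'$ if it is a $C^2$ solution to \eqref{eq:Problem} on $\Omega\cap B'\cap\{g\ne0\}$ and one of the following holds.
\begin{itemize}
\item[(i)] For every ball $B''\Subset B'$ with center $x\in\Omega$, there is an $L$-diffusion $Y$, started at $x$ and stopped at its exit time $\tau$ from $B''$, such that $u(Y_{t\wedge\tau})+\int_0^{t\wedge\tau}(cu-f)(Y_s)\,ds$ is a martingale.
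\item[(ii)] Condition \eqref{eq:Orthant} holds, $u$ is Lipschitz, and $u$ is a $C^2$ solution on all of $\Omega\cap B'$.
\end{itemize}
\end{defn}

\begin{thm}[Estimates up to the boundary]
\label{thm:General}
Let $L$ be of finite type at $x_0\in\bar\Omega$ and have an admissible weight there, and let $r_0$ be small enough. Let $u$ be a natural solution in a ball $B_r(\bar x)\subset B_{r_0}(x_0)$, with $|u|\le1$. Then $u$ coincides on $\Omega\cap B_{r/4}(\bar x)$ with a function $\tilde u\in C^\infty(B_{r/4}(\bar x))$ which satisfies
\[
\sup|\partial^\alpha\tilde u|\le C_\alpha r^{-N_\alpha},\quad\forall\,\alpha.
\]
The constants are independent of $u$, $\bar x$ and $r$.
\end{thm}

\begin{proof}
Let $0<\eps\le\eps_0:=\min\{r^8,\eps_*\}$, where $\eps_*$ is a small constant. Balls with no indicated center are centered at $\bar x$.

\setcounter{step}{0}
\begin{step}[A potential supported in the interior]
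Take $\varphi$ and $N$ from Lemma \ref{lem:Barrier} with $\eta=\eps^2$. Put
\[
\delta:=\eta^{N+2},\qquad W:=\delta^{-1}\chi(g/\delta),\qquad H_1:=2-\varphi/\eta,
\]
where $\chi\ge0$ is now a smooth function equal to $0$ on $[-1,1]$ and to $1$ outside $[-2,2]$. For small $\eps$ we have $\eta^{-N-1}g^2\le1/(4\eta)+W$. Since $1\le H_1\le3$, it follows that
\begin{equation}
\label{eq:H1}
LH_1\le-\frac1{2\eta}+W\le\Big(W-\frac1{6\eps^2}\Big)H_1\quad\hbox{on }\bar\Omega\cap B.
\end{equation}
Let $\zeta_r\in C_0^\infty(B_{7r/8})$ be a standard cutoff function equal to $1$ on $B_{3r/4}$, and define
\[
V:=\zeta(W-c),\qquad F:=\zeta_r\,(Wu\,1_\Omega-f).
\]
The function $W$ vanishes near $\partial\Omega$, and $|g|\ge\delta$ on its support. By Proposition \ref{prop:Interior}, with $s$ a small multiple of $\delta$, the family $F$ is moderate, uniformly in $u$, $\bar x$ and $r$. So is $V$.

Let $p$ be given by Proposition \ref{prop:Approximate}, and put $q(t,\cdot):=\int_0^tp(s,\cdot)\,ds$. Then $q(0,\cdot)=0$, and
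\begin{equation}
\label{eq:qEquation}
|(\partial_t-L+V)q-F|\le\omega=O(\eps^\infty)\quad\hbox{on }[0,\eps]\times(\bar\Omega\cap B_{3r/4}).
\end{equation}
On the same set, equation \eqref{eq:Problem} takes the form $(-L+V)u=F$.
\end{step}

\begin{step}[Comparison]
We claim that
\begin{equation}
\label{eq:Close}
u-q(\eps,\cdot)=O(\eps^\infty)\quad\hbox{uniformly on }\Omega\cap B_{r/2}.
\end{equation}
Fix $x\in\Omega\cap B_{r/2}$ and let $B''=B_{r/4}(x)$. The function $H_2(y)=\exp(2\eps^{-1/2}|y-x|^2)$ obeys $LH_2\le C\eps^{-1}H_2$. Put $H=(H_1H_2)^{1/2}$. Because the geometric mean is concave and $a\ge0$, we have $LH/H\le\frac12(LH_1/H_1+LH_2/H_2)$. By \eqref{eq:H1}, for small $\eps$,
\[
(L-V)H\le-\frac1{14\eps^2}H\quad\hbox{on }\bar\Omega\cap B''.
\]
Let $v=u-q$, and let $M\le C\eps^{-N}$ be the supremum of $|v|$ on $[0,\eps]\times(\bar\Omega\cap\bar B'')$. Define
\[
\Psi(t,y):=M\Big(e^{-t/(14\eps^2)}+e^{-\eps^{-1/2}r^2/16}\Big)H(y)+2t\omega.
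\]
Then $(\partial_t-L+V)\Psi\ge\omega$ for $0\le t\le\eps$. Moreover $\Psi\ge|v|$ when $t=0$ and when $y\in\partial B''$.

In case (i) of Definition \ref{defn:Natural}, these facts and \eqref{eq:qEquation} show that the processes
\[
\exp\Big(-\int_0^tV(Y_s)\,ds\Big)(\pm v-\Psi)(\eps-t,Y_t),
\]
stopped at $\tau\wedge\eps$, are submartingales with non-positive final values. Hence $|v(\eps,x)|\le\Psi(\eps,x)$.

In case (ii), let $\psi(y)=\sum_i(y_i^\gamma-1)\le0$, where the sum is over the faces through $x_0$. As $a^{ii}\le Cy_i$ and $b^i>0$, we have $L\psi\ge0$ on $\Omega\cap B$ when $r_0$ is small and $\gamma<1$ is close to $1$. For $\kappa>0$, the function $\Xi=\pm v-\Psi+\kappa\psi$ satisfies $(\partial_t-L+V)\Xi\le C\kappa$. Choose a constant $C_1$ with $C_1+V\ge1$. A positive maximum of $e^{-C_1t}\Xi$ cannot occur at $t=0$ or on $\partial B''$. Nor can it occur on a face, because $v-\Psi$ and $v+\Psi$ are Lipschitz while $\psi$ has infinite inward slope. At any other maximum point, $\Xi\le C\kappa$. Letting $\kappa\downarrow0$, we again obtain $|v(\eps,x)|\le\Psi(\eps,x)$.

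Finally, $H(x)\le2$ and $\eps^{-1/2}r^2\ge\eps^{-1/4}$. So $\Psi(\eps,x)=O(\eps^\infty)$, which proves \eqref{eq:Close}.
\end{step}

\begin{step}[Summation]
Let $q_n$ be the function $q(\eps,\cdot)$ constructed for $\eps=\eps_n:=2^{-n}\eps_0$, and let $d_n=q_{n+1}-q_n$. By \eqref{eq:Moderate}, there is an $N_1\geq1$ such that
\begin{equation}
\label{eq:qBounds}
|\partial^\alpha q_n|+|\partial^\alpha d_n|\le C_\alpha\eps_n^{-N_1(1+|\alpha|)}\quad\hbox{where }\dist(\cdot,\Omega)\le\eps_n^{N_1}.
\end{equation}
By \eqref{eq:Close}, $d_n=O(\eps_n^\infty)$ on $\Omega\cap B_{r/2}$. Apply the second inequality in Lemma \ref{lem:Markov}(b) repeatedly, with $s$ a large power of $\eps_n$. This gives $\partial^\alpha d_n=O(\eps_n^\infty)$ on $\bar\Omega\cap B_{r/3}$, for every $\alpha$.

Let $U_n=\{\dist(\cdot,\Omega)<\eps_n^{N_1+1}\}$. At a point of $U_n\cap B_{r/4}$, expand $\partial^\alpha d_n$ about a nearest point of $\bar\Omega$. By \eqref{eq:qBounds}, the Taylor remainder of order $j$ is at most $C_{\alpha,j}\eps_n^{\,j-N_1(1+|\alpha|)}$. As $j$ is arbitrary, $\partial^\alpha d_n=O(\eps_n^\infty)$ on $U_n\cap B_{r/4}$.

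Choose $\chi_n\in C_0^\infty(U_n)$, equal to $1$ on $\Omega$, with $|\partial^\alpha\chi_n|\le C_\alpha\eps_n^{-(N_1+1)|\alpha|}$. The series
\[
\tilde u:=\chi_0q_0+\sum_{n\ge0}\chi_nd_n
\]
converges on $B_{r/4}$ with all its derivatives, and it equals $u$ on $\Omega\cap B_{r/4}$. Each derivative is bounded by a constant times a power of $1/\eps_0$, as required.\qedhere
\end{step}
\end{proof}

\subsection{Proofs of the main results}
We return to the original domain $\Omega$.

\begin{proof}[Proof of Theorem \ref{thm:Unattainable}]
Extend $u$ by zero to $\partial\Omega$. The diffusion stays in $\Omega$ and $u$ is bounded, so It\^o's formula gives condition (i) of Definition \ref{defn:Natural}. Now apply Lemma \ref{lem:Weights} and Theorem \ref{thm:General}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:Corners}]
We may discard the faces which do not contain $x_0$. Put $\pi_j=x_1\cdots x_j$ and $g=\pi_k^n$, so that $\pi_k\in\sI(g)$. Because $a\ge0$, the whole $i$-th row of $a$ vanishes on the face $\{x_i=0\}$. Hence $|a^{il}|\le Cx_ix_l$ for distinct $i,l\le k$. Near $x_0$ in $\bar\Omega$ we therefore have
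\[
L\pi_j+C\pi_j\ge\sum_{i\le j}b^i\partial_i\pi_j\ge C^{-1}\pi_{j-1},\quad1\le j\le k.
\]
By descending induction, $1=\pi_0\in\sI(g)$. So $L$ is of finite type. Lemma \ref{lem:Weights} and Theorem \ref{thm:General}, with condition (ii) of Definition \ref{defn:Natural}, complete the proof.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:Martingale}]
The operator $L$ obeys the positive maximum principle on $\bar\Omega$. This is immediate under \eqref{eq:Orthant}. In the unattainable case it holds because weak limits of diffusions started in $\Omega$ provide an $L$-diffusion from every point of $\bar\Omega$. Condition \eqref{eq:Growth} gives compact containment, uniformly for starting points in a compact set. Under these two conditions, solutions exist for every initial law, and by Krylov's selection theorem one can choose solutions $(\mathbb P_x)_{x\in\bar\Omega}$ which form a measurable strong Markov family \cite[Theorems 4.5.4 and 4.5.19]{EK}. Put $u(t,x)=\mathbb E_x\varphi(Y_t)$. By the strong Markov property, $u$ satisfies condition (i) of Definition \ref{defn:Natural} for $L-\partial_t$, with $c=f=0$.

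We next show that $u$ is a smooth solution where $g\ne0$; compare \cite{KV}. Let $[t_1,t_2]\times\bar B_2$ be a small cylinder in $((0,\infty)\times\Omega)\cap\{g\ne0\}$, and let $B_1\Subset B_2$ be a smaller ball. Let $\hat L$ be $L$ multiplied by a non-negative cutoff function which is supported in $\Omega$ and equals $1$ on $B_2$. Let $\chi\geq0$ be a smooth compactly supported function, equal to $0$ on $B_1$ and to $1$ near $\partial B_2$. For the $\hat L$-diffusion $\hat Y$ started at $x$, let $\sigma$ be the minimum of $t-t_1$ and a random time occurring at rate $j\chi(\hat Y)$. Define
\[
U_j\phi(t,x):=\mathbb E\,\phi(t-\sigma,\hat Y_\sigma).
\]
Ole\u{\i}nik's theorem says that the Cauchy problem has a smooth solution when the coefficients and data are smooth with bounded derivatives and the second-order part is non-negative on all of $\RR^d$ \cite[Section 3.2]{SV}. So, for $\phi\in C_0^\infty$, the function $U_j\phi$ is a smooth solution to $\partial_tU=LU$ on $(t_1,t_2)\times B_1$. By Proposition \ref{prop:Interior}, this property is preserved under bounded pointwise limits. It therefore holds for every bounded Borel $\phi$. The probability of leaving $B_2$ before $\sigma$ tends to zero as $j\to\infty$, so $U_ju\to u$ pointwise. Hence $u$ is a smooth solution on $(t_1,t_2)\times B_1$.

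Thus $u$ is a natural solution. The hypotheses of Lemma \ref{lem:Weights} pass from $L$ to $L-\partial_t$. By Theorem \ref{thm:General}, the restriction of $u$ to $(0,\infty)\times\Omega$ extends to a function $\tilde u\in C^\infty((0,\infty)\times\bar\Omega)$. Taking $r$ to be a small multiple of $t$ gives the bounds \eqref{eq:Smoothing} for $\tilde u$. The equation $\partial_t\tilde u=L\tilde u$ holds on a dense set, and hence everywhere.

Now let $\varphi\in C_0^\infty(\RR^d)$, so that $|\tilde u(s,\cdot)-\varphi|\le s\sup|L\varphi|$. If $Y$ is any $L$-diffusion, then $\tilde u(t-s,Y_s)$ is a bounded martingale, and so $\mathbb E\varphi(Y_t)=\mathbb E\tilde u(t,Y_0)$. The one-dimensional distributions are thus determined by the initial law. This implies uniqueness in law \cite[Theorem 4.4.2]{EK}. It also shows that $u=\tilde u$ on the boundary for smooth $\varphi$. By the uniform bounds on $\tilde u$, this equality is preserved under bounded pointwise limits of $\varphi$. It therefore holds for all bounded Borel $\varphi$.
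\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:Necessity}]
Suppose that $L-\partial_t$ is of finite type at $(0,x_0)$. The preceding argument is local, and Theorem \ref{thm:General} with $r=t/2$ gives \eqref{eq:Lipschitz} for $|x-x'|<t/8$. For other pairs of points the inequality is trivial.

Conversely, assume \eqref{eq:Lipschitz}. Consider the determinants formed from $d+1$ of the fields $X_0-\partial_t,X_1,\dots,X_d$ and their brackets. They are analytic functions of $x$. Suppose that all of them vanish identically near $x_0$. By the Frobenius theorem, there are a point $x\in\Omega$ near $x_0$ and a function $\phi$, defined near $(0,x)$, which is annihilated by these fields and has $\nabla_x\phi\ne0$. Then $\phi(t-s,Y_s)$ is constant until $Y$ leaves a fixed neighborhood of $x$. Fix a small $t$ and let $G=\{\phi(0,\cdot)=\phi(t,x)\}$. We have $P_t1_G(x)\ge3/4$, while $P_t1_G\le1/4$ at points arbitrarily close to $x$. This contradicts \eqref{eq:Lipschitz}.

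So some determinant is not identically zero. Multiply it by a non-zero analytic germ which vanishes on $\partial\Omega$, and call the product $g$. By Cramer's rule, $g$ satisfies the first two conditions in \eqref{eq:FiniteType}. Suppose that $1\notin\sI(g)$. Then $L^j(g^2)(x_0)=0$ for all $j\ge0$.

Let $B$ be a small ball centered at $x_0$, fix an integer $n\ge N+1$, and choose $x\in\Omega$ with $|x-x_0|\le t^n$. Iterating Dynkin's formula for a cutoff of $g^2$ gives $P_t(g^21_B)(x)\le C_nt^n$. Put $G_t=\{y\in\Omega\cap B:|g(y)|\le t^{n/4}\}$. By Chebyshev's inequality, $P_t1_{G_t}(x)\to1$ as $t\downarrow0$. By \eqref{eq:Lipschitz}, the same holds uniformly on $\Omega\cap B_{t^{N+1}}(x_0)$. By Definition \ref{defn:Cusps}, this set has volume at least $C^{-1}t^{(N+1)md}$. The probability of leaving $B$ before time $t$ tends to zero, so \eqref{eq:SubInvariant} below yields
\[
t^{(N+1)md}\le C|G_t|\quad\hbox{for small }t.
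\]
Since $g$ is analytic and non-zero, there is a $\kappa>0$, independent of $n$, such that $|G_t|\le Ct^{\kappa n}$. For large $n$ this is a contradiction.
\end{proof}

\appendix

\section{Existence of admissible weights}
\label{app:Weights}

\begin{proof}[Proof of Lemma \ref{lem:Weights} when the boundary is unattainable]
Put $O=\Omega\cap B$, and let $Q_t$ be the semigroup of the diffusion killed on leaving $O$. We first show that
\begin{equation}
\label{eq:SubInvariant}
\int_OQ_t\varphi\,dx\le e^{K_1t}\int_O\varphi\,dx\quad\hbox{for }\varphi\ge0,\qquad\hbox{where }K_1:=\sup_B|\Div X_0|.
\end{equation}
It is enough to treat continuous $\varphi$. Let $O'\Subset O$ be a smooth open set, and let $v\ge0$ solve $\partial_tv=(L+\eta\Delta)v$ on $O'$, with zero boundary values and initial value $\varphi$. Integration by parts gives $\frac d{dt}\int v\le K_1\int v$. As $\eta\downarrow0$, the diffusions converge weakly, after the coefficients are cut off outside $O'$. Remaining in $O'$ up to time $t$ is an open condition on paths. So Fatou's lemma gives \eqref{eq:SubInvariant} for $O'$, and we let $O'$ increase to $O$.

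Let $0\le\varphi\in C_0^\infty(B)$. The diffusion can leave $O$ only through $\partial B$, where $\varphi=0$. Hence $Q_t\varphi-\varphi=\int_0^tQ_sL\varphi\,ds$. Integrating, dividing by $t$ and using \eqref{eq:SubInvariant}, we obtain
\begin{equation}
\label{eq:Fichera}
\int_OL\varphi\,dx\le K_1\int_O\varphi\,dx.
\end{equation}
For $j\ge1$ and $s\in\RR$, the drift $sX_j$ is $a^{1/2}$ applied to a bounded vector. By Girsanov's theorem, the boundary is also unattainable for $L+sX_j$. Therefore
\[
\int_O(L+sX_j)\varphi\,dx\le C(1+|s|)\int_O\varphi\,dx.
\]
Letting $s\to\pm\infty$ gives $|\int_OX_j\varphi\,dx|\le C\int_O\varphi\,dx$. So the distribution $\varphi\mapsto\int_OX_j\varphi\,dx$ on $B$ is a bounded function which vanishes outside $O$. Inside $O$ it equals $-\Div X_j$. Thus
\[
\int_O\Div(\varphi X_j)\,dx=0,\quad\forall\,\varphi\in C_0^\infty(B).
\]
Replacing $\varphi$ by $\psi\,\partial_j\varphi$ and summing over $j$ gives $\int_O\Div(\psi a\nabla\varphi)\,dx=0$. This is \eqref{eq:W1}, with $w=1$, $X=X_0$ and zero left-hand side. It also shows that $\int_OL\varphi\,dx=\int_OX_0\varphi\,dx$. So \eqref{eq:Fichera} is \eqref{eq:W2}, with $\ell=K_1$.
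\end{proof}

\begin{proof}[Proof of Lemma \ref{lem:Weights} under condition \eqref{eq:Orthant}]
We may assume that all $k$ faces contain $x_0$. The $i$-th row of $a$ vanishes on the $i$-th face, so $X_i=x_iZ_i$ on $\bar\Omega$ for a smooth vector field $Z_i$. Let $s_i$ be the $i$-th component of $Z_i$. Near $x_0$, define the smooth positive functions
\[
\beta_i:=b^i/s_i\quad\hbox{if }s_i(x_0)>0,\qquad\beta_i:=1\quad\hbox{if }s_i(x_0)=0,
\]
and set
\[
w:=\prod_{i\le k}x_i^{\beta_i-1},\qquad X:=X_0-\sum_{i\le k}(\beta_i-1)Z_i,\qquad\ell:=C\Big(1+\sum_{i\le k}|\log x_i|\Big).
\]
Then $\ell\in L^q(\mu)$ for every $q<\infty$, and
\[
(L-X)\varphi=\frac1w\Div(wa\nabla\varphi)-\sum_{i\le k}(\log x_i)\,\Gamma(\beta_i,\varphi).
\]
The flux of $wa\nabla\varphi$ through $\{x_i=\eta\}$ tends to zero with $\eta$, since $a^{ij}=O(x_i)$ and $\beta_i>0$. Integration by parts gives \eqref{eq:W1}.

On the $i$-th face, we have $\partial_ja^{ij}=0$ for $j\ne i$, and the $i$-th component of $Z_l$ vanishes for $l\ne i$. So the $i$-th component of $X$ there is $b^i-\beta_is_i$. It vanishes identically if $s_i(x_0)>0$. In the other case it is positive near $x_0$, and $w$ contains no power of $x_i$. Hence $|\Div(wX)|\le\ell w$, and the inward flux of $wX$ through each face is non-negative. Integration by parts gives \eqref{eq:W2}.
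\end{proof}

\section{Proof of Proposition \ref{prop:Interior}}
\label{app:Interior}
We use two results from \cite{OR}. The first is that $L+c$ is hypoelliptic on any open set where $a\ge0$ and the fields \eqref{eq:Fields} and their brackets span \cite[Chapter II, \S6]{OR}. The second is Ole\u{\i}nik's inequality (see also \cite[Section 3.2]{SV}): if $a\ge0$ on $\TT^d$, then
\begin{equation}
\label{eq:Oleinik}
\Big|\sum_{i,j}\partial_la^{ij}\,\partial_i\partial_jv\Big|^2\le C\|a\|_{C^2}\sum_j\Gamma(\partial_jv).
\end{equation}
The rest is the standard argument, which we include in order to follow the constants.

\begin{proof}[Proof of Proposition \ref{prop:Interior}]
Choose $c_1$ so that $|g|\ge|g(y)|/2$ on $B_s(y)$. This ball then lies in $\Omega$, and $u$ is smooth on it. Rescale it to the unit ball. Let $P$ be the rescaled operator $s^2L$, multiplied by a non-negative cutoff function equal to $1$ on $B_{1/2}$, and regarded as an operator on $\TT^d$. Its coefficients are bounded in $C^\infty$, uniformly in $y$ and $s$.

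In this proof, $a$, $X_j$ and $\Gamma$ refer to $P$. We write $\sE(v)=\int\Gamma(v)\,dx$, and we use the Sobolev norms $\|v\|_{(\sigma)}=\|\Lambda^\sigma v\|_{L^2}$, where $\Lambda=(1-\Delta)^{1/2}$. All pseudodifferential operators below range over bounded subsets of the usual classes $\Psi^m$. So the constants $C$ do not depend on $y$ or $s$.

\setcounter{step}{0}
\begin{step}[Commutators]
Let $\chi$ be a cutoff function, and let $Q=\|\chi Pv\|_{(\sigma)}+\|v\|_{(\sigma)}$. Consider operators whose kernels are supported, in both variables, in the interior of $\{\chi=1\}$. We claim that
\begin{equation}
\label{eq:Commutator}
\sE(Rv)\le CQ^2\quad\hbox{for }R\in\Psi^\sigma,\qquad\|PTv\|_{(\sigma-m)}\le CQ\quad\hbox{for }T\in\Psi^m.
\end{equation}
For the first bound we may assume that $R$ has real principal symbol. Then
\[
\sE(Rv)=-\Re(RPv,Rv)-\Re(R^*[P,R]v,v)+O(Q^2).
\]
The operator $R^*[P,R]\in\Psi^{2\sigma+1}$ has imaginary principal symbol, so its self-adjoint part has order $2\sigma$. This proves the first bound.

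By the symbol calculus, $\Lambda^{\sigma-m}[P,T]$ is a sum of terms $X_jR_j$ with $j\ge1$, terms $\sum_{i,j}\partial_la^{ij}\partial_i\partial_jR_l'$, and an operator of order $\sigma$. Here $R_j\in\Psi^\sigma$ and $R_l'\in\Psi^{\sigma-1}$ are supported as above. The second bound now follows from the first, from \eqref{eq:Oleinik}, and from $|X_jv|^2\le C\Gamma(v)$.
\end{step}

\begin{step}[Brackets]
Take $\chi=1$ and $\sigma=0$. For $j\ge1$ we have $\|X_jv\|_{(0)}\le CQ$. For every smooth $v'$,
\begin{equation}
\label{eq:Drift}
|(X_0v,v')|\le|(Pv,v')|+\sE(v)^{1/2}\sE(v')^{1/2}.
\end{equation}
Taking $v'=\Lambda^{-1}X_0v$ and using \eqref{eq:Commutator} gives $\|X_0v\|_{(-1/2)}\le CQ$.

Suppose that a real vector field $Z$ obeys $\|Zv\|_{(4\tau-1)}\le CQ$, where $0<\tau\le1/4$. Let $0\le j\le d$ and put $T=\Lambda^{2\tau-2}[X_j,Z]\in\Psi^{2\tau-1}$. Integration by parts gives
\[
\|[X_j,Z]v\|_{(\tau-1)}^2\le|(X_jv,T^*Zv)|+|(X_jv,Z^*Tv)|+CQ^2.
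\]
Let $v'$ be either $T^*Zv$ or $Z^*Tv$. Then $\|v'\|_{(2\tau)}\le CQ$, and $\|Pv'\|_{(-2\tau)}\le CQ$ by \eqref{eq:Commutator}. Hence $\sE(v')\le|(Pv',v')|+C\|v'\|_{(0)}^2\le CQ^2$. Using \eqref{eq:Drift} when $j=0$, we conclude that $\|[X_j,Z]v\|_{(\tau-1)}\le CQ$. By induction, every iterated bracket satisfies a bound of this form.

After rescaling, each bracket is multiplied by a power of $s$, and the function $s/g$ is bounded in $C^\infty$. Since $g\partial_i\in\fg$, each coordinate field is a combination on $B_{1/2}$ of a fixed finite set of brackets, with coefficients which are $O(s^{-N})$ in $C^\infty$. So there is a $\tau>0$ such that
\begin{equation}
\label{eq:Subelliptic}
\|v\|_{(\tau)}\le Cs^{-N}\big(\|Pv\|_{(0)}+\|v\|_{(0)}\big),\quad\forall\, v\in C_0^\infty(B_{1/4}).
\end{equation}
\end{step}

\begin{step}[Iteration]
Let $\chi_0,\dots,\chi_3\in C_0^\infty(B_{1/4})$, each equal to $1$ near the support of the preceding one. Apply \eqref{eq:Subelliptic} to $\chi_1\Lambda^\sigma\chi_0u$, and apply \eqref{eq:Commutator} with $\chi=\chi_2$ and $v=\chi_3u$. Since $Pu=s^2(f-cu)$ on $B_{1/2}$, we obtain
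\[
\|\chi_0u\|_{(\sigma+\tau)}\le Cs^{-N}\big(\|\chi_3u\|_{(\sigma)}+1\big),
\]
where $N$ does not depend on $\sigma$. Start from $\sigma=0$ and iterate $\lceil(|\alpha|+d)/\tau\rceil$ times. The Sobolev embedding theorem completes the proof.\qedhere
\end{step}
\end{proof}

\end{document}
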